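# Stronger BBN constraints on electromagnetic decays from missing photonuclear strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the Big Bang Nucleosynthesis limits on particles $\phi$ decaying into photons or electron-positron pairs by including two contributions that the commonly used photodisintegration network misses. The first is most of the magnetic dipole strength of the deuteron. Restoring it lowers the allowed abundance of $\phi$ by at least a factor 8.3, 3.9 and 1.5 for $m_\phi=4.5$, $4.6$ and $5$ MeV, for both decay channels and any cascade spectrum. For particles heavy enough to produce the universal spectrum, the gain is at least 1.69 at a lifetime of $10^4$ s. For a pure freeze-in abundance, the excluded lifetimes at $m_\phi=4.5$ MeV extend to $7\times10^6$ s instead of $9\times10^5$ s. The second contribution is the break-up of helium-4 at the $\Delta$ resonance, which gives a new limit for $m_\phi\simeq600$ MeV that depends on one assumed branching fraction. All results are analytic.

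## 1 Introduction

The abundances left by Big Bang Nucleosynthesis (BBN) are very sensitive to energetic photons injected after about $10^4$ s. The resulting limits on decaying particles were first derived for heavy relics, see [1] and references therein, and later for the MeV range [2–4]. Depta, Hufnagel and Schmidt-Hoberg [5] obtained model-independent limits on $\phi\to\gamma\gamma$ and $\phi\to e^+e^-$, and showed that even the abundance generated by inverse decays can be excluded. Their code `ACROPOLIS` [6] has since become a standard tool.

Later work has refined the production of $\phi$ in specific models [7] and improved the hadronic effects and abundance data [8]. Photodisintegration is still evaluated with the network of [6] in recent studies [8, 9]. Apart from one prefactor, its cross sections are the fits of [1].

In this work we show that these fits miss important strength at both ends of the energy range. We go beyond [5] by

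1. restoring the magnetic dipole (M1) peak just above the deuteron threshold,
2. deriving lower bounds on the resulting gain that need no numerical solution of the cascade,
3. enlarging the excluded region for a pure freeze-in abundance, and
4. including the break-up of helium-4 at the $\Delta$ resonance.

The nuclear physics itself is well known [10–13], and photomeson break-up is included in studies of cosmic-ray nuclei [14]. Closest in spirit is [15], where the beryllium-7 fit of [1] was corrected using detailed balance. It was also remarked in [2] that the high-energy extrapolation of the fits had never been assessed. To our knowledge, the effect of the two omissions on the limits has not been derived before. Throughout, "old" refers to the fits as written in section 3, combined with the cascade of [6]. We make no statement about codes with other nuclear input, such as that of [4].

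Section 2 describes the abundance of $\phi$ and the photon spectrum, and section 3 the observational and nuclear input. We derive the limits in section 4, comment on the lithium problem in section 5 and conclude in section 6.

## 2 Evolution and influence of the decaying particle

### 2.1 Abundance of $\phi$

We consider a particle of mass $m_\phi$ and lifetime $\tau_\phi$ that decays at rest, so that no photon is more energetic than $E_0=m_\phi/2$. We write $n_\phi=Nn_b\,e^{-t/\tau_\phi}$, where $n_b$ is the baryon density. We use $\eta=6.12\times10^{-10}$ and, after $e^\pm$ annihilation, $tT^2=1.32\ \mathrm{s\,MeV^2}$.

For $\phi\to\gamma\gamma$, inverse decays put a floor under $N$. Bose factors only increase the production term in the Boltzmann equation of [5], so the Maxwell-Boltzmann yield [16] is a lower bound:

$$
\frac{n_\phi}{s}\ge\frac{135\,g_\phi}{8\pi^3\,(1.66)\,g_*^{3/2}}\,\frac{M_{\rm Pl}}{m_\phi^2\tau_\phi}. \tag{2.1}
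$$

Here $g_\phi$ counts the states of $\phi$, and the reheating temperature is taken to lie well above $m_\phi$. For $m_\phi\simeq5$ MeV we have $g_*=10.75$. With $s/n_b=7.04/\eta$ this gives

$$
N\ge N_{\rm fi}=8.6\times10^8\,g_\phi\left(\frac{\rm MeV}{m_\phi}\right)^2\frac{\rm s}{\tau_\phi}. \tag{2.2}
$$

### 2.2 Photon spectrum

The non-thermal spectra of $x\in\{\gamma,e^\pm\}$ obey the quasi-static equations [6]

$$
\Gamma_x(E)f_x(E)=S_x(E)+\sum_{x'}\int_E^{E_0}dE'\,K_{x'\to x}(E,E')f_{x'}(E'), \tag{2.3}
$$

with sources $S_x\propto N$ and kernels $K\ge0$. The time-integrated photon spectrum

$$
\Phi(E)=\frac1N\int dt\,f_\gamma(E,t) \tag{2.4}
$$

is therefore non-negative and independent of $N$. It does not depend on the deuteron cross section either, since deuterium is too rare to affect the opacity.

We write $\Gamma_\gamma=n_b(\Sigma_{\rm mat}+\Sigma_{\rm rad})$. Compton scattering and Bethe-Heitler pair creation give

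$$
\Sigma_{\rm mat}(E)=Y_e\,\sigma_{\rm KN}(E)+\sigma_{\rm BH}(E), \tag{2.5}
$$

where $Y_e=0.877$ is the number of electrons per baryon and $\sigma_{\rm BH}$ refers to unit charge. Scattering on thermal photons gives $\Sigma_{\rm rad}$, which depends only on $ET$. For $ET<m_e^2/25$, pair creation on these photons is a small and exponentially falling correction to photon-photon scattering. The rate quoted in [2] then gives

$$
\Sigma_{\rm rad}=4.29\times10^6\ {\rm mb}\,\left(ET/m_e^2\right)^3. \tag{2.6}
$$

For $\phi\to\gamma\gamma$, dropping all secondary photons in eq. (2.3) yields

$$
\Phi(E)\ge\frac{2A}{\Sigma_{\rm mat}(E_0)}\,\delta(E-E_0),\qquad A=\int_0^\infty dz\,a\,e^{-az}h(z). \tag{2.7}
$$

Here $t_*$ is the time at which $\Sigma_{\rm rad}=\Sigma_{\rm mat}$ for $E=E_0$, and

$$
z=t/t_*,\qquad a=t_*/\tau_\phi,\qquad h=\frac{1}{1+z^{-3/2}}.
$$

To allow for pair creation we set $h=0$ while $E_0T>m_e^2/25$. This corresponds to $z<z_1$, with $z_1\le0.58$ in all cases below.

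The function $h$ rises from 0 to 1, so it is a cumulative distribution and $A=\int e^{-az}dh$. Its mean is

$$
\int_0^\infty(1-h)\,dz\le\frac{4\pi}{3\sqrt3}+\frac25z_1^{5/2}<2.6 .
$$

Jensen's inequality gives the first of the two bounds

$$
A\ge e^{-2.6a},\qquad A\ge\frac{\pi/4}{1+\sqrt\pi\,a^{3/2}}-\frac25\,a\,z_1^{5/2}. \tag{2.8}
$$

For the second, apply the Cauchy-Schwarz inequality $\langle\sqrt z\rangle^2\le\langle h\rangle\langle z/h\rangle$ with weight $ae^{-az}$ to the uncut $h$, and subtract the contribution of $z<z_1$.

## 3 Primordial element abundances

We denote abundances per baryon by $Y$. We take $Y_{\rm H}=0.753$ and $Y_4=0.0617$ for helium-4, while $Y_3$ is the sum of tritium and helium-3.

The observed deuterium abundance is ${\rm D/H}=(2.508\pm0.029)\times10^{-5}$ [17]. For absolute limits we assume a prediction centred on this value with a theory error of $0.06\times10^{-5}$. At $2\sigma$ this allows

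$$
|\Delta Y_{\rm D}|<\delta_{\rm D}=1.0\times10^{-6}, \tag{3.1}
$$

or a logarithmic depletion of at most $\ell=0.055$. The gains in sections 4.1 and 4.2 do not depend on this choice.

For helium-3, refs. [5, 8] use $^3{\rm He/D}=0.83\pm0.15$ as an upper limit, which allows $\Delta Y_3\lesssim1.4\times10^{-5}$. A recent determination, which relies on a model of Galactic chemical evolution, finds a primordial ratio $^3{\rm He}/^4{\rm He}=1.15^{+0.24}_{-0.21}\times10^{-4}$. The predicted value is $1.262\times10^{-4}$ [18], so that at $2\sigma$

$$
\Delta Y_3<\delta_3=2.3\times10^{-6}. \tag{3.2}
$$

Helium-3 enters only in section 4.4, where we give results for both choices.

### 3.1 Photodisintegration of deuterium

Let $B=2.2246$ MeV be the binding energy and $u=E/B-1$. In this variable the fit of [1] is $\sigma_{\rm old}=\sigma_{E1}+M_{\rm old}$, with

$$
\sigma_{E1}=18.75\ {\rm mb}\,\frac{u^{3/2}}{(1+u)^3},\qquad
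M_{\rm old}=0.1131\ {\rm mb}\,\frac{u}{(1+u)^2(u+w_0)}, \tag{3.3}
$$

and $w_0=0.037\ {\rm MeV}/B=0.0166$.

This form cannot hold near threshold. Detailed balance gives

$$
\sigma_{\gamma d\to np}=\frac{2m_N(E-B)}{3E^2}\,\sigma_{np\to d\gamma}, \tag{3.4}
$$

so the $1/v$ law of neutron capture requires $\sigma_{\gamma d\to np}\propto\sqrt u$, whereas eq. (3.3) vanishes linearly. The measured capture cross section of 334.2 mb at $E-B=1.264\times10^{-8}$ MeV [11] fixes the threshold behaviour to be $7.09\ {\rm mb}\,\sqrt u$.

Above threshold, the M1 cross section is proportional to $\sqrt u/(1+u)$ times the $^1S_0$ final-state factor [10]. In the effective range expansion this factor is

$$
\left[1+(a_s^2-a_sr_s)k^2+\dots\right]^{-1},\qquad k^2=m_N(E-B).
$$

For $a_s=-23.71$ fm and $r_s=2.73$ fm it equals $w/(u+w)$ with $w=0.0297$. We therefore use

$$
\sigma_{\rm new}=\sigma_{E1}+M_{\rm new},\qquad
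M_{\rm new}=0.2106\ {\rm mb}\,\frac{\sqrt u}{(1+u)(u+w)}, \tag{3.5}
$$

leaving the electric dipole term unchanged. Table 1 shows that eq. (3.5) agrees with the reference values or lies slightly below them, which is the conservative direction. The old fit is too small by up to a factor 14 at these energies.

| $E$ [MeV] | reference | $\sigma_{\rm new}$ | $\sigma_{\rm old}$ |
|---|---|---|---|
| $B+0.01$ | 0.417(5) | 0.417 | 0.029 |
| $B+0.05$ | 0.66(2) | 0.651 | 0.121 |
| $B+0.10$ | 0.74(2) | 0.729 | 0.232 |
| 2.62 | 1.300(29) | 1.22 | 0.935 |
| 2.76 | 1.474(32) | 1.47 | 1.23 |
| 7.25 | 1.882(11) | 1.88 | 1.85 |

**Table 1.** Deuteron photodisintegration cross section in mb. The first three reference values are the effective field theory results in table I of [11], converted with eq. (3.4). The others are measurements listed in table II of [11].

We will need the behaviour of the ratio

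$$
r(u)=\frac{\sigma_{\rm new}}{\sigma_{\rm old}}=\frac{1+\rho}{1+b\rho}, \tag{3.6}
$$

where

$$
\rho=\frac{M_{\rm new}}{\sigma_{E1}}=0.01123\,\frac{(1+u)^2}{u(u+w)},\qquad
b=\frac{M_{\rm old}}{M_{\rm new}}=0.537\,\frac{\sqrt u}{1+u}\,\frac{u+w}{u+w_0}.
$$

It has three properties.

*i) The ratio exceeds 1 everywhere.* This follows from $b\le0.537\,w/(2w_0)<1$.

*ii) The ratio decreases for $0<u\le1/2$.* The function $\rho$ decreases for all $u$, while on this interval

$$
\frac{d\ln b}{d\ln u}=\frac12-\frac{u}{1+u}-\left[\frac{u}{u+w_0}-\frac{u}{u+w}\right]\ge\frac12-\frac13-0.145>0 .
$$

We used that the bracket is at most $(\sqrt w-\sqrt{w_0})/(\sqrt w+\sqrt{w_0})$. The claim follows because $r$ increases with $\rho$ and decreases with $b$.

*iii) The ratio is below 1.1 for $u\ge1/2$.* Here $r<1+\rho(1/2)<1.1$.

### 3.2 Photodisintegration of helium-4

The helium-4 fits of [1, 6] have the form $\sigma_0\,Q^p(E-Q)^q/E^{p+q}$, with the following parameters.

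| final state | $\sigma_0$ [mb] | $Q$ [MeV] | $p$ | $q$ |
|---|---|---|---|---|
| $p+{}^3$H | 19.5 | 19.81 | 3.5 | 1 |
| $n+{}^3$He | 20.7 | 20.58 | 3.5 | 1 |
| D + D | 10.7 | 23.85 | 10.2 | 3.4 |
| $n+p+$D | 21.7 | 26.07 | 4 | 3 |

At $E=300$ MeV these add up to 0.004 mb. The measured total absorption cross section there is about 1.7 mb, because of the $\Delta$ resonance [12]. Coherent $\pi^0$ production, which leaves the nucleus intact, accounts for about 0.3 mb [13]. We round the remainder down to a break-up cross section of 1.3 mb, some 300 times the value in the network.

Let $F$ be the fraction of break-ups that leave at least one D, $^3$H or $^3$He nucleus. We have not determined $F$ from data and keep it as a parameter, with reference value $1/2$. This choice is motivated by antiproton annihilation on helium-4, which releases far more energy and still leaves a bound fragment in more than half of the events [19].

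## 4 Results

When deuterium is destroyed but not produced, its abundance obeys

$$
\ln\frac{Y_{\rm D}^{\rm initial}}{Y_{\rm D}^{\rm final}}=N\int dE\,\Phi(E)\,\sigma(E). \tag{4.1}
$$

For any fixed observational criterion, the photodisintegration limit on $N$ therefore improves by exactly

$$
R\equiv\frac{N_{\max}^{\rm old}}{N_{\max}^{\rm new}}=\frac{\int dE\,\Phi\,\sigma_{\rm old}\,r}{\int dE\,\Phi\,\sigma_{\rm old}}. \tag{4.2}
$$

This is an average of $r$ with a positive weight. By property *i)*, every such limit becomes strictly stronger.

### 4.1 Constraints for small masses

Let $2B<m_\phi\le3B=6.67$ MeV. No reaction in the network produces deuterium, and $\Phi$ vanishes above $u_0=m_\phi/(2B)-1\le1/2$. Property *ii)* then gives

$$
R\ge\frac{\sigma_{\rm new}(m_\phi/2)}{\sigma_{\rm old}(m_\phi/2)}. \tag{4.3}
$$

This holds for every lifetime, for any mixture of $\gamma\gamma$ and $e^+e^-$ decays, and whatever the cascade kernels are. Values are given in table 2.

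As in the standard treatment, we neglect deuteron recoil and thermal broadening. These displace photon energies by a few keV at most, so we quote numbers only for $m_\phi\ge4.5$ MeV, where the line lies at least 25 keV above threshold.

| $m_\phi$ [MeV] | $\sigma_{\rm old}$ [mb] | $\sigma_{\rm new}$ [mb] | $R\ge$ | $\Sigma_{\rm mat}$ [mb] | $\tau_{\max}^{\rm old}\le$ | $\tau_{\max}^{\rm new}\ge$ |
|---|---|---|---|---|---|---|
| 4.5 | 0.067 | 0.563 | **8.3** | 120 | 0.9 | **6.9** |
| 4.6 | 0.177 | 0.695 | **3.9** | 119 | 2.3 | **8.3** |
| 4.8 | 0.411 | 0.835 | **2.0** | 116 | 5.2 | **9.4** |
| 5.0 | 0.654 | 1.005 | **1.5** | 113 | 8.2 | **10.7** |

**Table 2.** Minimal gain in the abundance limit, with cross sections evaluated at $E_0$. The last two columns give the longest excluded lifetime for freeze-in in units of $10^6$ s, as derived in section 4.3.

### 4.2 Constraints for short lifetimes

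The threshold region also matters for much heavier particles. Photons survive only below $E_C=m_e^2/(22T)$, which reaches $B$ at $t_B=4.6\times10^4$ s. If $\tau_\phi<t_B$, the source dies out while $E_C$ is still close to threshold.

For $E_0\gg E_C$ we adopt the usual universal spectrum [1, 6], which applies to both decay channels:

$$
\Phi(E)\propto\int_{t_E}^\infty dt\,e^{-t/\tau_\phi}\,
\frac{E^{-2}\min\{1,(80\,\xi/22)^{1/2}\}}{\Sigma_{\rm mat}(E)+\Sigma_{\rm rad}(\xi)}, \tag{4.4}
$$

with $\xi=E/E_C$ and $t_E=t_B(1+u)^2$. We take $\tau_\phi\le2\times10^4$ s. Deuterium production needs $E>5.49$ MeV and is then suppressed by a relative factor below $e^{-11}$, so eq. (4.2) applies.

We first bound the slope of $\Phi$. Substituting $t=t_E+t'$ gives $\xi=(1+t'/t_E)^{-1/2}$, so that $0\le\partial\ln\xi/\partial\ln E\le1$ at fixed $t'$. The numerator in eq. (4.4) thus falls at least as fast as $E^{-3/2}$. The denominator falls no faster than $E^{-1}$, since $E\sigma_{\rm KN}$, $\sigma_{\rm BH}$ and $\Sigma_{\rm rad}$ are non-decreasing. Hence

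$$
\Phi=(1+u)^{-1/2}\,e^{-\lambda(1+u)^2/2}\,g_0(u),\qquad\lambda=2t_B/\tau_\phi, \tag{4.5}
$$

with $g_0$ non-increasing.

We compare this with the weight

$$
W(u)=(1+u)^3e^{-\Lambda u},\qquad\Lambda=\lambda+\tfrac72 .
$$

The ratio $g=\Phi/W$ is non-increasing, because $\lambda\ge7/2$ implies

$$
\frac{d\ln g}{du}\le-\lambda u+\frac72\,\frac{u}{1+u}\le0 .
$$

Now define $R_W=\int W\sigma_{\rm new}\,du\big/\int W\sigma_{\rm old}\,du$, which exceeds 1.1 in all cases below. By properties *ii)* and *iii)*, the function $\sigma_{\rm new}-R_W\sigma_{\rm old}$ changes sign exactly once, from positive to negative, at some $u_*$. Therefore

$$
\int du\,\Phi\,(\sigma_{\rm new}-R_W\sigma_{\rm old})\ge g(u_*)\int du\,W(\sigma_{\rm new}-R_W\sigma_{\rm old})=0, \tag{4.6}
$$

which proves $R\ge R_W$.

It remains to integrate the three parts of the cross section against $W$. We use $u/(u+w_0)\le1$ for $M_{\rm old}$ and $(1+u)^2\ge1+2u$ for $M_{\rm new}$, and obtain

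$$
R\ge\frac{I_E+I_{\rm new}}{I_E+I_{\rm old}}, \tag{4.7}
$$

where, in mb,

$$
\begin{aligned}
I_E&=24.93\,\Lambda^{-5/2},\qquad I_{\rm old}=0.1131\,(\Lambda^{-1}+\Lambda^{-2}),\\
I_{\rm new}&=0.2106\left\{\frac{\sqrt\pi}{\Lambda^{3/2}}+(1-2w)\left[\sqrt{\frac\pi\Lambda}-\pi\sqrt w\,e^{\Lambda w}\,{\rm erfc}\sqrt{\Lambda w}\right]\right\}.
\end{aligned}
$$

The results in table 3 are independent of the mass.

| $\tau_\phi$ [s] | $\Lambda$ | $I_E$ | $I_{\rm old}$ | $I_{\rm new}$ | $R\ge$ |
|---|---|---|---|---|---|
| $8\times10^3$ | 15.0 | 0.0286 | 0.0080 | 0.0392 | **1.85** |
| $10^4$ | 12.7 | 0.0434 | 0.0096 | 0.0465 | **1.69** |
| $2\times10^4$ | 8.1 | 0.1335 | 0.0157 | 0.0729 | **1.38** |

**Table 3.** Minimal gain for the universal spectrum.

### 4.3 Constraints for freeze-in

Consider $\phi\to\gamma\gamma$ with $g_\phi=1$ and the masses of table 2. Combining eqs. (2.2), (2.7), (2.8) and (4.1), a lifetime is excluded for every initial abundance if

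$$
\tau_\phi\,e^{2.6\,t_*/\tau_\phi}<\frac{8.6\times10^8\ {\rm s}}{\ell}\left(\frac{\rm MeV}{m_\phi}\right)^2\frac{2\sigma_{\rm new}(E_0)}{\Sigma_{\rm mat}(E_0)}. \tag{4.8}
$$

Here $t_*$ runs from $1.1\times10^5$ s at $m_\phi=4.5$ MeV to $1.4\times10^5$ s at 5 MeV. This gives the last column of table 2.

To show that this region is new, we bound the old destruction from above. Since $E_0<2B$, each primary has at most one descendant above threshold at any time. The Klein-Nishina formula limits the probability that a collision with matter leaves it there to

$$
p_C\le\frac{2\kappa\,(E_0-B)}{B^2\,\Sigma_{\rm mat}(E_0)}\lesssim0.11,\qquad\kappa=Y_e\pi r_e^2m_e=111.8\ {\rm mb\,MeV}.
$$

The ratio $\sigma_{\rm old}/\Sigma_{\rm mat}$ increases with energy in this range. Summing over successive collisions therefore gives

$$
\int dE\,\Phi\,\sigma_{\rm old}\le\frac{2\sigma_{\rm old}(E_0)}{(1-p_C)\,\Sigma_{\rm mat}(E_0)}. \tag{4.9}
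$$

With the same $N_{\rm fi}$ and $\ell$ this yields $\tau_{\max}^{\rm old}$ in table 2. At 4.5 MeV the excluded range grows by more than a factor seven.

In the newly excluded region the decays release $\Delta\rho_\gamma/\rho_\gamma\lesssim3\times10^{-5}$, part of which thermalises. The limit $|\mu|<4.7\times10^{-5}$ on spectral distortions [20] therefore does not cover it. For axion-like particles it overlaps with the supernova limit discussed in [5], which rests on independent assumptions.

### 4.4 Constraints for large masses

We finally turn to $\phi\to\gamma\gamma$ with $m_\phi=600$ MeV. How the fragments divide between deuterium and mass-3 nuclei is uncertain, so we constrain their sum, as in early work on decaying relics [21]. The standard reactions are net producers of this sum at late times [2, 3], and dropping them is conservative.

Eq. (2.5) gives $\Sigma_{\rm mat}=2.8+8.1=10.9$ mb at 300 MeV. We add two sources of opacity that the standard cascade omits and that weaken our limit. Pair creation on electrons contributes at most $Y_e\sigma_{\rm BH}=7.1$ mb, and hadronic absorption about 0.5 mb. Thus $\Sigma_{\rm mat}=18.5$ mb and $t_*=6.6\times10^9$ s. Eq. (2.7) implies

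$$
\Delta Y_{\rm D}+\Delta Y_3\ge2NA\,Y_4\,\frac{1.3\,F}{18.5}.
$$

Requiring this to stay below $\delta_{\rm D}+\delta_3$, we find

$$
N<\frac{7.6\times10^{-4}}{A}\,\frac{0.5}{F}. \tag{4.10}
$$

If $^3$He/D is used instead of eq. (3.2), the coefficient is $3.6\times10^{-3}$. Eq. (2.8) gives $A\ge0.40$ at $\tau_\phi=10^{10}$ s and $A\ge0.84$ at $10^{11}$ s.

For comparison, we bound the old yields for injection at $T\lesssim2$ eV. At these temperatures photon-photon and inverse Compton scattering no longer supply an appreciable number of photons above 20 MeV, which leaves only Compton scattering. Let $n(E)$ be the number of secondary photons per primary and per unit $\ln E$, and let $c(E)=\kappa/(E\,\Sigma_{\rm mat})$ with the standard opacity. The Klein-Nishina formula gives

$$
n(E)\le c(E_0)\left(1+\frac{E^2}{E_0^2}\right)+\int_E^{E_0}\frac{dE'}{E'}\,n(E')\,c(E')\left(1+\frac{E^2}{E'^2}\right). \tag{4.11}
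$$

Between the helium-4 threshold and $E_0$ one has $\Sigma_{\rm mat}\ge29.4\ {\rm mb}\,(20\ {\rm MeV}/E)^{0.6}$, and hence $c\le0.19\,(20\ {\rm MeV}/E)^{0.4}$. The integrals of $c$, $cE'^2/E_0^2$ and $cE^2/E'^2$ over $\ln E'$ are then at most 0.317, 0.041 and 0.080. The integral operator thus maps $1+E^2/E_0^2$ to at most 0.44 times itself. Summing the geometric series gives

$$
n(E)\le1.8\,c(E_0)\left(1+E^2/E_0^2\right),\qquad c(E_0)=0.0342 .
$$

With the fits of section 3.2, the integral $\int d\ln E\,(1+E^2/E_0^2)\,\sigma/\Sigma_{\rm mat}$ is bounded by Euler beta functions. It is at most 0.126 for mass-3 nuclei and 0.0111 for deuterium. Multiplying by $1.8\,c(E_0)Y_4$ and adding the primary photon, the old yields per primary satisfy

$$
P_3^{\rm old}\le5.0\times10^{-4},\qquad P_{\rm D}^{\rm old}\le4.8\times10^{-5}. \tag{4.12}
$$

For such late injection, the old network cannot exclude $N<1.0\times10^{-2}$ using D/H and $^3$He/D, or $N<2.3\times10^{-3}$ using eq. (3.2). For $F=1/2$ the new channel therefore gains a factor of about three or more with identical data, despite our larger opacity. Together with eq. (3.2), the gain over the usual treatment is at least 13.

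At finite lifetime, early decays add to the old yield and reduce these factors, and we have not computed this contribution. Eq. (4.10) is unaffected. For a given cascade, the new channel always adds to the production of both D and $^3$He.

At $\tau_\phi=10^{10}$ s and for $F=1/2$, eq. (4.10) alone corresponds to

$$
\frac{\Delta\rho_\gamma}{\rho_\gamma}=\frac{\sqrt\pi}{2}\,\frac{\eta Nm_\phi}{2.70\,T(\tau_\phi)}<2.0\times10^{-5}.
$$

This already matches the latest FIRAS limits [20], which are $2.1\times10^{-5}$ for a pure $y$-distortion and $3.4\times10^{-5}$ for a pure $\mu$-distortion. By $\tau_\phi=10^{11}$ s the $y$-distortion limit is stronger than eq. (4.10).

## 5 Implications for the Li problem

Photons between 1.59 MeV and $B$ destroy beryllium-7 without affecting deuterium [5, 22]. This window is unchanged. Above it, the deuterium depletion that accompanies a given reduction of lithium grows by the factor $R$. Proposed solutions whose photon spectrum extends slightly beyond $B$ should therefore be re-evaluated with eq. (3.5).

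## 6 Conclusions

The photodisintegration network behind many current BBN limits underestimates the break-up of deuterium near threshold and of helium-4 at the $\Delta$ resonance.

Correcting the deuteron cross section strengthens every limit that rests on deuterium destruction alone. For $m_\phi$ between 4.5 and 5 MeV the minimal gain ranges from 8.3 to 1.5, independently of the cascade, the decay channel and the abundance data. The freeze-in exclusion of [5] grows accordingly. Within the universal-spectrum approximation, heavier particles gain a factor of at least 1.69 at $\tau_\phi=10^4$ s. Away from small masses and short lifetimes we expect the effect to be modest.

The helium-4 channel gives the new limit (4.10), which is conditional on the fragment fraction $F$. An evaluation of the exclusive cross sections, followed by a numerical solution of the cascade, would remove this condition and give complete exclusion contours.
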